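\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{proposi}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{\bf Type II blow-up and the optimal blow-up rate for perturbed semilinear wave systems in the superconformal case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

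\begin{abstract}
We consider Hamiltonian perturbations of the vector-valued wave equation with a focusing, Sobolev subcritical power. For every power above the conformal one, we construct smooth solutions which blow up at a non-characteristic point faster than the associated ODE, by a power of the remaining time. The perturbation can be taken of lower order, or scale invariant and arbitrarily small. Thus the conformal exponent is the exact threshold for the ODE rate in this class. We also prove an upper bound which gains a power over the known superconformal bounds, and is new even for the unperturbed scalar equation. The two results give the optimal growth exponent, with a sharp first correction, as the slope of the non-characteristic cone tends to one.
\end{abstract}

\section{Introduction}

We study the rate of blow-up for the system
\begin{equation}\label{eq}
\left\{\begin{array}{l}
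\partial_t^2U=\Delta U+|U|^{p-1}U+f(U),\\
U(0)=U_0,\quad \partial_tU(0)=U_1,
\end{array}\right.
\end{equation}
where $U(t):\R^N\to\R^m$, $N\ge2$, $m\ge1$ and $1<p<p_s$. The conformal and Sobolev exponents are
$$p_c=1+\frac4{N-1},\qquad p_s=1+\frac4{N-2}\quad(p_s=\infty\text{ if }N=2).$$
The perturbation satisfies the following condition:
\begin{itemize}
\item[$(H_f)$] $f=\nabla F$ and $F=F_0+F_1$, where $F_0,F_1\in C^2(\R^m)$, $F_0$ is positively homogeneous of degree $p+1$ with $|F_0(U)|\le\frac{|U|^{p+1}}{2(p+1)}$, and $\nabla F_1(U)=o(|U|^p)$ as $|U|\to\infty$.
\end{itemize}
By a solution we mean a distributional solution, locally in $H^1\cap L^{p+1}$ of space-time, which satisfies the local conservation of energy and momentum (see \eqref{laws}). This includes classical solutions. When $|Df(U)|\le M(1+|U|^{p-1})$, as in all our examples, the Cauchy problem is well posed in $H^1_{loc}\times L^2_{loc}$, and its solutions are included as well.

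A blow-up solution is defined on a maximal influence domain $\{0\le t<T(x)\}$, where $T$ is $1$-Lipschitz (see Alinhac \cite{Al}). The point $x_0$ is non-characteristic, with slope $\delta_0\in(0,1)$, if this domain contains
\begin{equation}\label{nc}
\{(x,t)\mid 0\le t<T(x_0)-\delta_0|x-x_0|\}.
\end{equation}
One may always increase $\delta_0$. We use the similarity variables
\begin{equation}\label{sim}
y=\frac{x-x_0}{T(x_0)-t},\qquad s=-\log(T(x_0)-t),\qquad w(y,s)=(T(x_0)-t)^{\frac2{p-1}}U(x,t),
\end{equation}
and measure the solution by
$$\N(s)=\int_s^{s+1}\!\!\int_{|y|<1}\Big(|\partial_sw|^2+|\nabla w|^2+|w|^{p+1}\Big)\,dy\,ds'.$$
Boundedness of $\N$ corresponds to the rate of the ODE $u''=u^p$. We call the blow-up Type II when $\N$ is unbounded.

\medskip

Let us recall what is known for the scalar equation. When $f\equiv0$ and $p\le p_c$, Merle and Zaag \cite{MZ1,MZ2,MZ3} proved that $(w,\partial_sw)$ is bounded in $H^1\times L^2$ of the unit ball at every non-characteristic point. Hamza and Zaag \cite{HZ1,HZ2} allowed perturbations of size $|U|^{p'}$ with $p'<p$. Hamza and Saidi reached the size $|U|^p\log^{-a}(2+U^2)$, first for $p<p_c$ \cite{HS1}, then for $p=p_c$ and radial solutions \cite{HS2}. Hamza \cite{H} removed the radial assumption. All these results stop at $p_c$.

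For $p_c<p<p_s$, put
\begin{equation}\label{mu}
\mu=N-1-\frac4{p-1}\in(0,1),\qquad \Theta=\frac{(N-1)(p-1)}2-1>1.
\end{equation}
Killip, Stovall and Vi\c{s}an \cite{KSV} bounded the derivative terms in $\N(s)$ by $Ke^{\mu s}$. Hamza and Zaag obtained $\N(s)=o(e^{\mu s})$ in \cite{HZ3}, and $\N(s)\le K_js^{-j}e^{\mu s}$ for every $j$ in \cite{HZ4}. They predict in \cite{HZ4} that the ODE rate holds in this whole range; see also the survey \cite{Z}. Kaabi \cite{K} recently proved this for solutions which stay close to multiples of the explicit self-similar profiles.

\medskip

We ask whether the restriction $p\le p_c$ comes from the method or from the equation. Our main result, Theorem \ref{T2}, shows that for the class \eqref{eq} it comes from the equation. We begin with the upper bound that our examples will be compared with.

\begin{thm}[Blow-up bounds in the general case]\label{T1}
Assume $(H_f)$. Let $U$ be a solution of \eqref{eq} and $x_0$ a non-characteristic point with slope $\delta_0$.
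\begin{enumerate}
\item[\rm(i)] If $p\le p_c$, then $\N(s)\le K$ for large $s$.
\item[\rm(ii)] If $p_c<p<p_s$ and $\delta_0>1/\Theta$, set
$$\kappa=\frac{1-\delta_0}{1+\delta_0},\qquad \Lambda=\log\big((1-\kappa)(\Theta+1)-1\big)>0,\qquad \vartheta(\delta_0)=\frac{\Lambda}{\Lambda+\log(2/\kappa)}.$$
Then $\N(s)\le Ke^{\nu s}$ for large $s$, for every $\nu>0$ such that $\nu\ge\mu-\vartheta(\delta_0)$.
\end{enumerate}
\end{thm}

Item (i) is a time-averaged version of the results quoted above. It is included so that both sides of $p_c$ are treated in the same class. Item (ii) replaces the logarithmic gain of \cite{HZ4} by a power. In the original variables it reads as follows.

\begin{corol}\label{C1}
Let $p_c<p<p_s$ and assume $(H_f)$. At every non-characteristic point $x_0$ there is $\varepsilon_0=\varepsilon_0(N,p,\delta_0)>0$ such that, for $t$ close to $T(x_0)$,
$$\int_t^{\frac{t+T(x_0)}2}\!\!\int_{|x-x_0|<T(x_0)-t'}\Big(|\partial_tU|^2+|\nabla U|^2+|U|^{p+1}\Big)dx\,dt'\le K(T(x_0)-t)^{\varepsilon_0}.$$
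\end{corol}

To explain why the exponent cannot be lowered to $0$, we need some notation. Take $x_0=0$ and put
$$\tau=T(0)-t,\quad r=|x|,\quad u=\tau+r,\quad v=\tau-r,\quad q=\frac{2(p+1)}{p-1}.$$
Traces and divergences refer to the metric $g=-d\tau^2+dx^2$. For $0<\kappa<1$, let
$$\C_\kappa=\{\tau>0,\ v\ge-\kappa u\}=\Big\{\tau>0,\ \tfrac{1-\kappa}{1+\kappa}\,r\le\tau\Big\}.$$
For a rapidly oscillating solution, one expects the local average $S$ of $\partial_\alpha U\cdot\partial_\beta U$ to have the average of $|U|^{p+1}$ as its trace. The averaged stress-energy tensor is then $S-\frac1q(\tr S)g$. The key point of the paper is that, for $p>p_c$, such a tensor can be conserved while it concentrates faster than the scaling of the equation.

\begin{proposi}\label{P}
Let $p>p_c$ and $\Theta'>\Theta$. There is $\kappa_0>0$ with the following property. If $0<\kappa<\kappa_0$, $0<b<1$ and $\kappa^{b-1}\ge\Theta'$, then there is a smooth symmetric tensor $S_{\alpha\beta}$ on a conic neighborhood of $\C_{\kappa/2}$, with components homogeneous of degree $-N-b$, such that
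\begin{equation}\label{adm}
S\text{ is positive definite},\qquad \tr S>0,\qquad \dv\Big(S-\frac{\tr S}q\,g\Big)=0.
\end{equation}
\end{proposi}

The ODE rate corresponds to $b=1-\mu$. We realize the tensors with $b>1-\mu$ by exact solutions.

\begin{thm}[Type II blow-up]\label{T2}
For $N\ge2$ and $k\ge2$ there is $m=m(N,k)$ with the following property. Let $p_c<p<p_s$ and $\varepsilon>0$. Let $\delta_0<1$ be close enough to $1$, depending on $N,p,\varepsilon$, and let
\begin{equation}\label{range}
0<\nu\le\mu-\frac{\log\Theta+\varepsilon}{|\log(1-\delta_0)|}.
\end{equation}
Then there are $f=\nabla F$ and $U_0,U_1\in C_c^\infty(\R^N;\R^m)$ such that the solution of \eqref{eq} blows up, $x_0=0$ is non-characteristic with slope $\delta_0$, the solution is smooth on the cone \eqref{nc}, and
\begin{equation}\label{rate}
\frac{e^{\nu s}}K\le|w|^{p+1}\le Ke^{\nu s},\qquad \frac{e^{\nu s}}K\le|\partial_sw|^2+|\nabla w|^2\le Ke^{\nu s}
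\end{equation}
for all $|y|\le1$ and $s\ge-\log T(0)$. The potential $F$ can be taken of either of the following kinds.
\begin{enumerate}
\item[\rm(a)] {\rm Lower order:} $F\in C^\infty(\R^m)$ vanishes near $0$, and $|D^jF(U)|\le M|U|^{p'+1-j}$ for $0\le j\le k$, with $1<p'<p$.
\item[\rm(b)] {\rm Scale invariant:} $F$ is positively homogeneous of degree $p+1$, and $\|F\|_{C^k(\mathbb S^{m-1})}$ is as small as we wish.
\end{enumerate}
\end{thm}

Every $\nu\in(0,\mu)$ satisfies \eqref{range} when $\delta_0$ is close to $1$. In the original variables, $|U(x,t)|$ is comparable to
$$(T(0)-t)^{-\frac2{p-1}-\frac\nu{p+1}}$$
throughout the backward light cone. To our knowledge, this is the first example of blow-up faster than the ODE at a non-characteristic point for a Hamiltonian wave equation with a focusing Sobolev subcritical power. Together, Theorems \ref{T1} and \ref{T2} give the following.

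\begin{thm}[Optimal blow-up rate]\label{T3}
Let $N\ge2$ and $1<p<p_s$. The function $\N$ is bounded at all non-characteristic points, for all $m$, all $f$ satisfying $(H_f)$ and all solutions, if and only if $p\le p_c$.

For $p>p_c$, let $\nu_*(\delta_0)$ be the supremum of $\limsup_{s\to\infty}s^{-1}\log\N(s)$ over these solutions and their non-characteristic points with slope $\delta_0$. Then
$$\nu_*(\delta_0)=N-1-\frac4{p-1}-\frac{\log\big(\frac{(N-1)(p-1)}2-1\big)+o(1)}{|\log(1-\delta_0)|}\qquad\text{as }\delta_0\to1.$$
\end{thm}

In particular, the exponent $\mu$ of \cite{KSV} is the best one that holds for all slopes in this class, although it is attained at no non-characteristic point.

\begin{rem}
Our examples have many components and $f\not\equiv0$. They do not decide the prediction of \cite{HZ4} for the unperturbed scalar equation. Nor do we claim that $0$ is a minimum point of $T$.

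The examples do restrict the possible proofs of that prediction. They satisfy exactly the two identities \eqref{laws} of the \emph{unperturbed} system, and the Lyapunov functionals and Pohozaev identities used in this subject are consequences of \eqref{laws}. A proof of the ODE rate at all non-characteristic points must therefore use something which fails for small scale invariant perturbations of the vector-valued equation.
\end{rem}

\begin{rem}
The order of the construction is due to Tao \cite{T}: first the stress-energy tensor, then the field by Nash's theorem \cite{N2}, and last the potential. He used it to obtain discretely self-similar blow-up for supercritical defocusing systems. Here the solution must break the scaling, and the potential must stay close to a given one. Besides Proposition \ref{P}, this requires an isometric map into a sphere which is also an approximate solution of the unperturbed system. We build it from spirals in the manner of Nash \cite{N1}, with phases solving an eikonal equation. Averaged conservation laws go back to Whitham \cite{W}. Increasingly fast oscillations also drive the supercritical defocusing blow-up of Shao, Wei and Zhang \cite{SWZ}.
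\end{rem}

\paragraph{Layout of the paper.} Section 2 proves Theorem \ref{T1} with explicit multipliers. Section 3 proves Proposition \ref{P} and Theorem \ref{T2}. Section 4 deduces Theorem \ref{T3}. The local phases are constructed in Appendix A.

\medskip

The letters $c,C,K$ denote positive constants which do not depend on the point of space-time. A function is smooth on a closed set if it is smooth near it. Products of one-forms are symmetrized. We use the definition of $\mu$ in \eqref{mu} for all $p>1$, so that $q=N+1-\mu$.

\section{Proof of Theorem \ref{T1}}

\subsection{A multiplier estimate}

Write $\Box=-\partial_\tau^2+\Delta$, $\F(U)=\frac{|U|^{p+1}}{p+1}+F(U)$ and $S[U]_{\alpha\beta}=\partial_\alpha U\cdot\partial_\beta U$. Solutions satisfy
\begin{equation}\label{laws}
\dv\Big(S[U]-\big(\tfrac12\tr S[U]-\F(U)\big)g\Big)=0,\qquad \tfrac12\Box|U|^2=\tr S[U]-U\cdot\nabla\F(U).
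\end{equation}
The first identity is the conservation of energy and momentum. The second follows by multiplying the equation by $U$. For a vector field $X$ and a function $\omega$, define
$$\Q[X,\omega]=\omega\tr S[U]-S[U]^\alpha{}_\beta\,\partial_\alpha X^\beta,\qquad \V[X,\omega]=\frac{\dv X}q-\omega,\qquad \lambda=\frac{\dv X}2-\omega.$$
Test the two identities against $X$ and $\lambda$ respectively. For smooth compactly supported $X$ and $\omega$, this gives
\begin{equation}\label{id}
\iint\Big(\Q+(p+1)\V\F(U)+\lambda\big(U\cdot\nabla F_1(U)-(p+1)F_1(U)\big)+\tfrac12|U|^2\Box\lambda\Big)dx\,d\tau=0.
\end{equation}

Let $X=A\partial_u+B\partial_v$ be radial, and put $E=\frac12(A_u+B_v)$ and $H=\frac{A-B}{u-v}$. If $\nabla'$ is the angular gradient, then $\tr S[U]=-4U_u\cdot U_v+|\nabla'U|^2$ and
\begin{equation}\label{Q}
\begin{split}
\Q[X,\omega]&=2A_v|U_u|^2+2B_u|U_v|^2+4(E-\omega)U_u\cdot U_v+(\omega-H)|\nabla'U|^2,\\
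\dv X&=2E+(N-1)H.
\end{split}
\end{equation}

From now on in this section, $\kappa=\frac{1-\delta_0}{1+\delta_0}$. The solution is defined in the interior of $\C_\kappa$ for $\tau<T(0)$.

\begin{prop}\label{mult}
Let $0<\theta<\kappa$. Let $Y=A\partial_u+B\partial_v$ and $\omega$ be radial and smooth on $\C_\theta$, with $A,B$ homogeneous of degree $b$ and $\omega$ homogeneous of degree $b-1$. Assume that
\begin{enumerate}
\item[\rm(1)] $A$, $B$ and $Av+Bu$ are positive on $\C_\theta$;
\item[\rm(2)] $Av+Bu\le Bu/q$ when $v=-\theta u$;
\item[\rm(3)] on $\C_\theta$, the form $\Q[Y,\omega]$ is positive definite in $\partial U$, and $\V[Y,\omega]>0$.
\end{enumerate}
If $\nu=b-1+\mu\neq0$, then $\N(s)\le K(1+e^{\nu s})$ for large $s$.
\end{prop}

\begin{proof}
We cut off $Y$ along hypersurfaces which are nearly orthogonal to it. Let $z=(\tau,x)$. The one-form
$$\frac{g(Y,\cdot)}{g(Y,z)}=\frac{B\,du+A\,dv}{Bu+Av}$$
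is smooth on $\C_\theta$. It is radial, invariant under dilations, and equal to $1$ on the vector $z$. Hence it differs from $d\log\tau$ by a one-form in the single variable $r/\tau$, and is closed. We write it as $d\log\phi$, where $\phi>0$ is smooth and homogeneous of degree $1$.

Let $\psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Fix an integer $j$ with $1-\frac3j\ge\frac2{p+1}$. By (1) and (2), there is $\eta\in(0,\theta/2)$ such that
$$(1-1/q)^2\le-\frac{Av}{Bu}\le1\qquad\text{when }-\theta\le \frac vu\le-\theta+2\eta.$$
For small $\tau_0>0$, put
$$\chi=\Big[\psi\Big(\frac\phi{\tau_0}\Big)\,\psi\Big(\frac{v/u+\theta}\eta\Big)\Big]^j,\qquad \alpha=A\chi_u,\qquad\beta=B\chi_v.$$
Since $A\phi_u=B\phi_v>0$, the choice of $\eta$ gives $0\le(1-1/q)^2\beta\le\alpha\le\beta$.

Take $X=\chi Y$ and $\omega'=\chi\omega+\frac{\alpha+\beta}{2q}$. By \eqref{Q}, the difference $\Q[X,\omega']-\chi\Q[Y,\omega]$ equals
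$$2A\chi_v|U_u|^2+2B\chi_u|U_v|^2+2\Big(1-\frac1q\Big)(\alpha+\beta)U_u\cdot U_v+\frac{\alpha+\beta}{2q}|\nabla'U|^2.$$
This is nonnegative, because $(1-1/q)^2(\alpha+\beta)^2\le4\alpha\beta$. Moreover, $\V[X,\omega']=\chi\V[Y,\omega]+\frac{\alpha+\beta}{2q}$. By (3) and homogeneity, the quantities associated with $(X,\omega')$ satisfy, uniformly in $\tau_0$,
$$\Q\ge c\chi\tau^{b-1}|\partial U|^2,\qquad c\chi\tau^{b-1}\le\V\le C\tau^{b-1},\qquad|\lambda|\le C\V,\qquad|\Box\lambda|\le C\tau^{b-3}\chi^{\frac2{p+1}}.$$
By $(H_f)$, the sum of the second and third terms in \eqref{id} is at least $\V(c|U|^{p+1}-C)$. By Young's inequality, for every $\varepsilon>0$,
$$|U|^2|\Box\lambda|\le\varepsilon\chi\tau^{b-1}|U|^{p+1}+C_\varepsilon\tau^{b-1-q}.$$

Let $\tau_1=T(0)/3$. Multiply $X$ and $\omega'$ by a fixed cutoff equal to $1$ for $\tau\le\tau_1$ and to $0$ for $\tau\ge2\tau_1$, and apply \eqref{id}. The contribution of $\{\tau\ge\tau_1\}$ is finite and independent of small $\tau_0$. Since $b-1-q+N=\nu-1$, we obtain
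$$\iint_{\tau<\tau_1}\chi\,\tau^{b-1}\big(|\partial U|^2+|U|^{p+1}\big)\le K+K\int_{c\tau_0}^{\tau_1}\tau^{\nu-1}d\tau\le K(1+\tau_0^\nu).$$
We have $\chi=1$ on $\{r<\tau,\ \tau\ge C\tau_0\}$. On the other hand, \eqref{sim} gives
$$\N(s)\le C+Ce^{\mu s}\int_{e^{-s-1}}^{e^{-s}}\int_{r<\tau}\big(|\partial U|^2+|U|^{p+1}\big)dx\,d\tau.$$
The choice $C\tau_0=e^{-s-1}$ concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Put
$$\tilde u=u+\kappa v=(1+\kappa)\tau+(1-\kappa)r,\qquad \tilde v=v+\kappa u=(1+\kappa)\tau-(1-\kappa)r,\qquad \varsigma=\tilde v/\tilde u.$$
For $0<b\le1$, consider $Y_b=\tilde u^b\partial_u+\tilde v^b\partial_v$. It is smooth across $r=0$, since $A+B$ and $(A-B)/r$ are smooth even functions of $r$.

As $v/u$ increases from $-\kappa$ to $1$, $\varsigma$ increases from $0$ to $1$. Hence $\frac{Av+Bu}{Au}=\frac vu+\varsigma^b$ is increasing, and vanishes at a single value $v/u=-\theta_0\in(-\kappa,0)$. Conditions (1) and (2) therefore hold for $\theta$ slightly smaller than $\theta_0$. When $v/u=-\theta_0$, we have $\varsigma^b\ge\varsigma\ge\kappa-\theta_0=\kappa-\varsigma^b$. Thus
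\begin{equation}\label{vs}
\varsigma^b>\kappa/2\quad\text{on }\C_\theta.
\end{equation}

\paragraph{Proof of item (ii).} We may assume $\nu<\mu$. Take $b=1-\mu+\nu\in(0,1)$, $Y=Y_b$ and
$$\omega=E=\frac b2\big(\tilde u^{b-1}+\tilde v^{b-1}\big).$$
The quantity $H/(1-\kappa)$ is the mean over $[\tilde v,\tilde u]$ of the convex decreasing function $\xi\mapsto b\xi^{b-1}$. Therefore
$$(1-\kappa)b\tilde u^{b-1}\le H\le(1-\kappa)E.$$
Since $A_v=\kappa b\tilde u^{b-1}$ and $B_u=\kappa b\tilde v^{b-1}$, the form \eqref{Q} is positive definite, uniformly up to the axis. Next,
$$q\V=\frac2{p-1}\big((\Theta+1)H-2E\big)\ge\frac{2b\,\tilde u^{b-1}}{p-1}\big(e^\Lambda-\varsigma^{b-1}\big).$$
By \eqref{vs}, $\varsigma^{b-1}<(2/\kappa)^{(1-b)/b}$, and this is at most $e^\Lambda$ because $1-b\le\vartheta(\delta_0)$. So (3) holds, and Proposition \ref{mult} gives (ii). Corollary \ref{C1} follows from \eqref{sim}, with $\varepsilon_0=\mu-\nu$, after increasing $\delta_0$ if necessary.

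\paragraph{Proof of item (i).} Choose $\theta$ for $Y_1=(1+\kappa)\tau\partial_\tau+(1-\kappa)x\cdot\nabla$. By (1), $\phi^2=(1+\kappa)\tau^2-(1-\kappa)r^2$ is positive on $\C_\theta$. The $g$-gradient of $\phi$ is $-Y_1/\phi$, and $Y_1\log\phi\ge1+\kappa$. Put
$$\omega_1=1-\kappa+\kappa/q,\qquad Y=\phi^{b-1}Y_1,\qquad\omega=\phi^{b-1}\omega_1.$$
Conditions (1) and (2) hold for every $b$, and $\Q[Y_1,\omega_1]$ is positive definite by \eqref{Q}. For $b=1-\mu=q-N\ge1$, we find
$$\Q[Y,\omega]=\phi^{b-1}\Q[Y_1,\omega_1]+(b-1)\phi^{b-3}|Y_1U|^2,\qquad q\V[Y,\omega]\ge\kappa(2b-1)\phi^{b-1}.$$
So (3) holds. By compactness of $\C_\theta\cap\{\tau=1\}$, it still holds for slightly smaller $b$. Proposition \ref{mult} then applies with $\nu<0$. \qed

\section{Proof of Theorem \ref{T2}}

The proof has three steps.
\begin{itemize}
\item We construct the tensor of Proposition \ref{P}.
\item We construct an oscillating map $U$ which satisfies \eqref{laws} with $F=0$, and solves the unperturbed system up to a lower order error.
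\item We show that this error has the form $\nabla F(U)$.
\end{itemize}

\subsection{A conserved tensor: proof of Proposition \ref{P}}

\paragraph{Step 1: a radial tensor.} Let $d=(\Theta'-\Theta)/2$. Fix $\eta\in(0,1)$ so small that
\begin{equation}\label{eta}
2^{-\eta}\Theta'-\Theta-5\eta>d,\qquad d>128(p+1)^2\eta.
\end{equation}
For $-\kappa u\le v\le u$, put
$$\zeta=\frac v{\kappa u},\qquad h(\zeta)=(2+\zeta)^{-1-\eta},\qquad\Omega=u^{-2-b}h(\zeta),\qquad\Psi=(u-v)\Omega,$$
and define
\begin{align*}
\A(u,v)&=\int_u^\infty\Big((\Theta+2)\Omega-(u'-v)\partial_v\Omega\Big)(u',v)\,du',\\
\B(u,v)&=\A(u,u)-\int_v^u\Big((\Theta+2)\Omega+(u-v')\partial_u\Omega\Big)(u,v')\,dv'.
\end{align*}
The functions $\Psi,\A,\B$ are smooth in $(u,v)$ and homogeneous of degree $-1-b$. They satisfy
\begin{equation}\label{cons}
\A_u=\Psi_v-(\Theta+1)\Omega,\qquad\B_v=\Psi_u+(\Theta+1)\Omega,\qquad\A=\B\ \text{ for }u=v.
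\end{equation}
Set
$$S^0=r^{1-N}\big(\A\,dv^2+\B\,du^2-(p+1)\Psi\,du\,dv\big).$$
This tensor is locally integrable in $\C_\kappa$. We have $g=-du\,dv+g'$, where $g'$ is the angular part, and $\tr(du\,dv)=-2$. Thus $\tr S^0=2(p+1)r^{1-N}\Psi>0$ for $r>0$, and
$$\T:=S^0-\frac{\tr S^0}q\,g=r^{1-N}\big(\A\,dv^2+\B\,du^2-2\Psi\,du\,dv-(p-1)\Psi g'\big).$$

Let us check that $\dv\T=0$. By rotation invariance, it suffices to test against smooth radial fields $X=A\partial_u+B\partial_v$ with compact support. Such a field has $A=B$ on the axis. Since $(N-1)(p-1)=2(\Theta+1)$,
$$\tfrac12r^{N-1}\T^\alpha{}_\beta\,\partial_\alpha X^\beta=-\A B_u-\B A_v+\Psi(A_u+B_v)-(\Theta+1)\Omega(A-B).$$
Integrate by parts over $\{v<u\}$. The interior terms vanish by \eqref{cons}. The boundary terms vanish because $\Psi=0$ and $\A B=\B A$ on the axis.

\paragraph{Step 2: positivity.} We claim that, for small $\kappa$,
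\begin{equation}\label{pos}
\A>0,\qquad\A\B>\Big(\frac{p+1}2\Big)^2\Psi^2.
\end{equation}
By homogeneity we take $u=1$, so that $v=\kappa\zeta\in[-\kappa,1]$.

Both terms in the integral defining $\A$ are nonnegative. For $u'\ge2$ we have $u'-v\ge u'/2$ and $2+\zeta/u'\le2(2+\zeta)$, so $|h'(\zeta/u')|\ge h(\zeta)^2/8$. Hence
\begin{equation}\label{Alow}
\A(1,v)\ge\frac{h(\zeta)^2}{16\kappa}\int_2^\infty\frac{du'}{u'^3}=\frac{h(\zeta)^2}{128\kappa}.
\end{equation}
On the axis, the substitution $\xi=1/(\kappa u')$ gives
$$\A(1,1)\ge\kappa^bI,\qquad I=\int_0^{1/\kappa}(1-\kappa\xi)\,\xi^b|h'(\xi)|\,d\xi.$$

At $u=1$ we have $\partial_u\Omega=-(2+b)h-\zeta h'\le-(1+b-\eta)h$. The integrand in the definition of $\B$ is therefore at most $(\Theta+1-b+\eta+2|v'|)\,h(v'/\kappa)$. Since $\int_{-\kappa}^1h(v'/\kappa)dv'\le\kappa/\eta$ and $|v'|h(v'/\kappa)\le\kappa$, we get
\begin{equation}\label{Blow}
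\frac\eta\kappa\,\B(1,v)\ge\eta\kappa^{b-1}I-(\Theta+1-b)-5\eta.
\end{equation}

The right-hand side is at least $d$ for small $\kappa$, uniformly in the allowed $b$. Otherwise, take a sequence of counterexamples with $\kappa\to0$ and $b\to b_\infty\in[0,1]$. By Fatou's lemma,
$$\liminf I\ge\int_0^\infty\xi^{b_\infty}|h'(\xi)|\,d\xi>0.$$
If $b_\infty<1$, then $\kappa^{b-1}\to\infty$, a contradiction. If $b_\infty=1$, the last integral is $\int_0^\infty h=2^{-\eta}/\eta$, and $\kappa^{b-1}\ge\Theta'$ contradicts \eqref{eta}.

Now \eqref{eta}, \eqref{Alow} and \eqref{Blow} give $\A\B\ge\frac d{128\eta}h^2>(p+1)^2h^2$. As $\Psi\le2h$, this proves \eqref{pos}. Consequently, for $r>0$,
\begin{equation}\label{semi}
S^0(V,V)\ge0\ \text{ for every vector }V,\text{ with strict inequality if }d\tau(V)\ne0.
\end{equation}

\paragraph{Step 3: averaging over the Lorentz group.} Let $dL$ be the bi-invariant Haar measure of the connected Lorentz group. Let $\varphi\ge0$ be a smooth nonzero function on this group. We take its support so close to the identity that, for $L$ in it, $L\C_{\kappa/2}$ lies in the interior of $\C_\kappa$ and $L\{r\ge\tau/2>0\}$ avoids the axis. Put
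$$S=\int\varphi(L)\,L^*S^0\,dL.$$
Homogeneity, the divergence condition and the positivity of the trace are preserved. For fixed $z$ and $V\ne0$, almost every $L$ sends $z$ off the axis and has $d\tau(LV)\neq0$. Thus $S$ is positive definite, by \eqref{semi}.

The tensor $S$ is clearly smooth for $r>\tau/2$. For $r<\tau$, write $z=\ell_zL_ze_0$, where $e_0=(1,0)$, $\ell_z=(\tau^2-r^2)^{1/2}$ and the boost $L_z$ depends smoothly on $z$. In matrix notation,
$$S(z)=\ell_z^{-N-b}\int\varphi(LL_z^{-1})\,(LL_z^{-1})^{\top}S^0(Le_0)\,LL_z^{-1}\,dL.$$
The function $L\mapsto S^0(Le_0)$ is locally integrable, because $r^{1-N}$ is locally integrable on the unit hyperboloid. We may therefore differentiate under the integral, and $S$ is smooth. \qed

\subsection{An oscillating map into a sphere}

Assume \eqref{range}. Put $b=1-\mu+\nu\in(0,1)$ and $\kappa=4\frac{1-\delta_0}{1+\delta_0}$. For $\delta_0$ close to $1$ we have $\kappa^{b-1}\ge e^{\varepsilon/2}\Theta$. Proposition \ref{P} then provides $S$ on a cone $\{r\le r_0\tau\}$ with $r_0>1/\delta_0$.

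We look for $U=\rho\Phi$, where $|\Phi|=1$ and $\rho=(\tr S)^{\frac1{p+1}}$, such that
\begin{equation}\label{target}
S[U]=S+S^1,\qquad S^1=\frac{N-1}{4N}\nabla^2(\rho^2)+\frac1{4N}\Box(\rho^2)\,g.
\end{equation}
Here $\nabla^2$ is the space-time Hessian. The term $S^1$ is the classical conformal correction to the stress-energy tensor. It satisfies
$$\tr S^1=\tfrac12\Box(\rho^2),\qquad\dv S^1=\tfrac12\,d\tr S^1.$$
Since $\frac12-\frac1{p+1}=\frac1q$, it follows from \eqref{adm} that any such $U$ satisfies \eqref{laws} with $F=0$.

From now on we use the coordinates $z=(s,y)$, where $\tau=e^{-s}$ and $x=\tau y$. The coefficients of $\tilde g=\tau^{-2}g$ do not depend on $s$. Put
$$\gamma=\nu/q,\qquad n=e^{\gamma s}.$$
Since $N+b=q(1+\gamma)$, homogeneity gives
$$\rho^{-2}S=n^2g_0,\qquad\rho^{-2}(S^1-d\rho\,d\rho)=g_1,\qquad\rho^{p-1}=\tau^{-2}n^2W.$$
Here the coefficients of $g_0$ and $g_1$ depend only on $y$, the form $g_0$ is positive definite, and $W(y)=\tr_{\tilde g}g_0>0$. Condition \eqref{target} is equivalent to item (i) of the next proposition.

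\begin{prop}\label{map}
For every integer $J\ge1$ there are $m=m(N,J)$, $s_0>0$ and a smooth map $\Phi:Z=[s_0,\infty)\times\{|y|\le r_0\}\to\mathbb S^{m-1}$ such that:
\begin{enumerate}
\item[\rm(i)] $d\Phi\cdot d\Phi=n^2g_0+g_1$;
\item[\rm(ii)] $|\partial^l\Phi|\le C_ln^l$ and $\big|\partial^l\big(\tilde g^{\alpha\beta}\partial_\alpha\partial_\beta\Phi+n^2W\Phi\big)\big|\le C_ln^{l+1}$ for all $l\ge0$;
\item[\rm(iii)] for some $c_0>0$, if $z,z'\in Z$ and $|\Phi(z)-\Phi(z')|\le c_0n(z)^{-1/J}$, then
$$n(z)|z-z'|\le C|\Phi(z)-\Phi(z')|.$$
\end{enumerate}
\end{prop}

Item (iii) says that distinct sheets of the image stay at a distance of order at least $n^{-1/J}$. For large $J$ this is much larger than the relative error $n^{-1}$ in (ii), which will allow us to control $k$ derivatives of $F$. The separation comes from beats between nearby phases. These are provided by the following lemma, proved in Appendix A.

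\begin{lem}\label{phases}
There is $D=D(N)$ such that the following holds for each $|y_0|\le r_0$. There are smooth functions $c_i>0$ and $\theta_{ij}$, $1\le i\le D$, $0\le j\le J$, of $z$ near $(0,y_0)$ and of a parameter $\lambda$ near $0$, which satisfy
\begin{equation}\label{eik}
\tilde g^{-1}(d\theta_{ij},d\theta_{ij})=n^2W,\qquad\sum_{i,j}c_i^2\,d\theta_{ij}\,d\theta_{ij}=n^2g_0.
\end{equation}
Moreover, the $\R^D$-valued functions $\Xi_0=(\theta_{i0})_i$ and $\Xi_j=(\theta_{ij}-\theta_{i0})_i$, $j\ge1$, satisfy
\begin{equation}\label{beat}
c|\lambda|^j|z-z'|\le|\Xi_j(z;\lambda)-\Xi_j(z';\lambda)|\le C|\lambda|^j|z-z'|,\qquad0\le j\le J.
\end{equation}
\end{lem}

Taking the trace in \eqref{eik} shows that $\sum_{i,j}c_i^2=1$.

\begin{proof}[Proof of Proposition \ref{map}]
Write $\epsilon=n^{-1/J}$.

\medskip\noindent{\bf Step 1: the leading part.} For $\alpha=(\alpha_0,\alpha')\in\Z\times\Z^N$, let $Q_\alpha=\varpi(\alpha+(-1,1)^{N+1})$. Let $\chi_\alpha\in C_c^\infty(Q_\alpha)$ be translates of one nonnegative function, with $\sum\chi_\alpha^2=1$. We keep only the cubes which meet $\{|y|\le r_0\}$. By compactness, we can fix the mesh $\varpi$ so small that each $\overline{Q}_{(0,\alpha')}$ lies in one of the neighborhoods of Lemma \ref{phases}. We fix the corresponding functions for each $\alpha'$.

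Put $s_\alpha=\varpi\alpha_0$ and $\lambda_\alpha=\epsilon(s_\alpha)$. For large $s_\alpha$, define on $Q_\alpha$
$$\theta_{\alpha ij}(s,y)=n(s_\alpha)\,\theta_{ij}(s-s_\alpha,y;\lambda_\alpha),\qquad a_{\alpha i}(s,y)=\chi_\alpha(s,y)\,c_i(s-s_\alpha,y;\lambda_\alpha).$$
The identities \eqref{eik} are invariant under this translation and rescaling. Distinct cubes whose indices agree modulo $2$ are disjoint. Hence the map with complex components
$$\Phi_0=\Big(\sum_{\alpha\equiv\beta\ (2)}a_{\alpha i}\,e^{\mathrm i\theta_{\alpha ij}}\Big)_{\beta\in\{0,1\}^{N+1},\,i,\,j}$$
has length $1$, and $d\Phi_0\cdot d\Phi_0=n^2g_0+(J+1)\sum_{\alpha,i}da_{\alpha i}\,da_{\alpha i}$.

Let $\ell(z)$ be the unit vector in the direction of $(1,\epsilon,y_1+2r_0,\dots,y_N+2r_0)$, and put $\Phi_1=\ell\otimes\Phi_0$. Then $|\Phi_1|=1$ and
$$d\Phi_1\cdot d\Phi_1=n^2g_0+g_2,\qquad g_2=d\ell\cdot d\ell+(J+1)\sum_{\alpha,i}da_{\alpha i}\,da_{\alpha i}.$$
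The amplitudes have bounded derivatives of all orders. The derivatives of the phases are $O(n)$, and the phases solve the eikonal equation in \eqref{eik}. Thus $\Phi_1$ satisfies (ii).

Call a function \emph{regular} if it has the form $\bar a(s,y,\epsilon(s))$, where $\bar a$ is smooth on
$$\mathcal M=(\R/\varpi\Z)\times\{|y|\le r_0\}\times[0,\epsilon_0]$$
for some $\epsilon_0>0$. All derivatives of a regular function are bounded. Since $\lambda_\alpha=\epsilon\,e^{\gamma(s-s_\alpha)/J}$, the coefficients of $g_2$ are regular.

\medskip\noindent{\bf Step 2: the exact metric.} Let $\varrho=\sigma/n$, where $\sigma$ is a large constant. We seek
$$\Phi=\big(\sqrt{1-\varrho^2}\,\Phi_1,\ \varrho\,\Phi_2\big),\qquad|\Phi_2|=1.$$
Then
$$d\Phi\cdot d\Phi=(1-\varrho^2)(n^2g_0+g_2)+\frac{\gamma^2\varrho^2}{1-\varrho^2}ds^2+\varrho^2d\Phi_2\cdot d\Phi_2.$$
So (i) is equivalent to $d\Phi_2\cdot d\Phi_2=n^2g_3$, where
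$$g_3=g_0+\frac1{\sigma^2}\Big(g_1-(1-\varrho^2)g_2-\frac{\gamma^2\varrho^2}{1-\varrho^2}ds^2\Big).$$
This tensor has regular coefficients, and we regard it as defined on $\mathcal M$. Take $\sigma$ large, and then $\epsilon_0$ and $\eta>0$ small. Then $\varrho=\sigma\epsilon^J\le\frac12$, and
$$g_3-\gamma^2\big(\eta^2+J^{-2}\epsilon^2\big)ds^2+d\epsilon^2$$
is a Riemannian metric on $\mathcal M$. Extend it to a torus of dimension $N+2$ containing $\mathcal M$.

Nash's theorem \cite{N2} states that a smooth compact Riemannian manifold has a smooth isometric embedding into a Euclidean space whose dimension depends only on that of the manifold. Let $\iota$ be such an embedding of the torus. In any dimension $d$, the map
$$\mathcal E(\xi)=d^{-1/2}\big(e^{\mathrm i\sqrt d\,\xi_1},\dots,e^{\mathrm i\sqrt d\,\xi_d}\big)$$
is an isometric immersion of $\R^d$ into $\mathbb S^{2d-1}$ with bounded derivatives. Define
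$$\Gamma(s,y)=\eta\,\mathcal E\big(\eta^{-1}\iota(s,y,\epsilon(s))\big),\qquad\Phi_2=\mathcal E(n\Gamma).$$
The map $\Gamma$ is regular and $|\Gamma|=\eta$. Since $d\epsilon=-\gamma J^{-1}\epsilon\,ds$ along $\epsilon=\epsilon(s)$, we have $d\Gamma\cdot d\Gamma=g_3-\gamma^2\eta^2ds^2$. Therefore
$$d\Phi_2\cdot d\Phi_2=d(n\Gamma)\cdot d(n\Gamma)=n^2g_3,$$
which proves (i). Also $|\partial^l\Phi_2|\le C_ln^l$, so $|\partial^l(\varrho\Phi_2)|\le C_ln^{l-1}$, and (ii) follows. The number of components depends only on $N$ and $J$.

\medskip\noindent{\bf Step 3: separation.} Let $d=|\Phi(z)-\Phi(z')|\le c_0\epsilon$, where now $\epsilon=\epsilon(z)$. Normalizing the first block of $\Phi$ gives $|\Phi_1(z)-\Phi_1(z')|\le Cd$. The entries of $\ell$ are the lengths of the blocks of $\Phi_1$, so
$$|\ell(z)-\ell(z')|+|\Phi_0(z)-\Phi_0(z')|\le Cd.$$
In particular $|y-y'|+|\epsilon(z)-\epsilon(z')|\le Cd$. For small $c_0$, this gives the case $j=J$ of
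\begin{equation}\label{ind}
|z-z'|\le Cd\,\epsilon^{J-j-1}.
\end{equation}

Choose $\alpha$ with $\chi_\alpha(z)^2\ge2^{-N-1}$. Since $|z-z'|\le Cc_0$, the amplitudes $a_{\alpha i}$ are bounded below at both points if $c_0$ is small. Hence each difference $\theta_{\alpha ij}(z)-\theta_{\alpha ij}(z')$ is within $Cd$ of $2\pi\Z$. Form $\Xi_{\alpha j}$ from these phases as in Lemma \ref{phases}, and put $\Delta_j=\Xi_{\alpha j}(z)-\Xi_{\alpha j}(z')$. Then $\Delta_j$ is within $Cd$ of $2\pi\Z^D$. By \eqref{beat}, $|\Delta_j|$ is comparable to $\epsilon^{j-J}|z-z'|$.

Suppose \eqref{ind} holds for some $j\in\{0,\dots,J\}$. Then $|\Delta_j|\le Cd/\epsilon\le Cc_0<\pi$. The nearest point of $2\pi\Z^D$ is therefore $0$, and $|\Delta_j|\le Cd$. This gives \eqref{ind} for $j-1$. After $J+1$ steps we reach $|z-z'|\le Cd\,\epsilon^J$, which is (iii).
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

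Apply Proposition \ref{map} with $J=4k$, and put $U=\rho\Phi$. Define $R$ by
\begin{equation}\label{res}
\Box U+|U|^{p-1}U+\rho^pR=0.
\end{equation}
For $F=0$, the left-hand side of the first identity in \eqref{laws} is $-\rho^pR\cdot dU$, and the two sides of the second differ by $-\rho^pR\cdot U$. Both identities hold by \eqref{target}. Hence
\begin{equation}\label{orth}
R\cdot\Phi=0,\qquad R\cdot d\Phi=0.
\end{equation}
Moreover, $\tau^2\rho^{-1}\Box(\rho\,\cdot)$ is the sum of $\tilde g^{\alpha\beta}\partial_\alpha\partial_\beta$ and a first order operator with coefficients depending only on $y$. Since $\tau^2\rho^{p-1}=n^2W$, item (ii) gives
\begin{equation}\label{Rb}
|\partial^lR|\le C_ln^{l-1},\qquad l\ge0.
\end{equation}

Let $Z'=[s_1,\infty)\times\{|y|\le1/\delta_0\}$, with $s_1$ large. It remains to find $F$ such that $\nabla F(U)=\rho^pR$ on $Z'$. The constants below do not depend on $s_1$.

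\paragraph{Step 1: a covering of the image.} Put $d(z)=n(z)^{-2/J}$. By item (iii), for $z,z'\in Z'$,
\begin{equation}\label{sep}
|\Phi(z)-\Phi(z')|\le10\,d(z)\quad\Longrightarrow\quad n(z)|z-z'|\le Cd(z).
\end{equation}
In this case $d(z')/d(z)$ and $\rho(z')/\rho(z)$ lie in $[\frac12,2]$.

Choose a maximal family of points $z_i\in Z'$ such that the balls $B(\Phi(z_i),d_i)\subset\R^m$ are disjoint, where $d_i=d(z_i)$. By \eqref{sep}, the balls $B(\Phi(z_i),3d_i)$ cover $\Phi(Z')$. Also, two balls $B_i=B(\Phi(z_i),4d_i)$ which meet have comparable radii, so each $B_i$ meets a bounded number of the others. By a volume count, $n_i=n(z_i)\to\infty$.

Take $\psi_i\in C_c^\infty(B_i)$ equal to $1$ on $B(\Phi(z_i),3d_i)$, with $|D^l\psi_i|\le C_ld_i^{-l}$. Put $\beta_i=\psi_i\prod_{j<i}(1-\psi_j)$. Then $|D^l\beta_i|\le C_ld_i^{-l}$, and $\sum_i\beta_i=1$ on $\Phi(Z')$.

\paragraph{Step 2: local potentials.} Use the variable $\zeta=n_i(z-z_i)$, $|\zeta|\le1$. By (i), (ii) and \eqref{Rb}, the maps $\Phi$ and $n_iR$ have bounded derivatives of all orders in $\zeta$, and $\partial_\zeta\Phi$ is injective, uniformly in $i$. We apply the implicit function theorem to
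$$\big(\xi-\Phi(\zeta)\big)\cdot\partial_\zeta\Phi(\zeta)=0.$$
There are $c_1,c_2>0$, independent of $i$, such that for $|\xi-\Phi(z_i)|<c_1$ this equation has a unique solution $\zeta=\pi_i(\xi)$ with $|\zeta|<c_2$. All derivatives of $\pi_i$ are bounded uniformly in $i$. For large $s_1$ we may therefore define on $B_i$
$$G_i(\xi)=R(\pi_i(\xi))\cdot\big(\xi-\Phi(\pi_i(\xi))\big).$$
We have $|D^lG_i|\le C_ln_i^{-1}$, and hence
\begin{equation}\label{Gk}
\|\beta_iG_i\|_{C^k}\le Cn_i^{-1}d_i^{-k}=Cn_i^{-1/2}.
\end{equation}

Let $z\in Z'$ with $\Phi(z)\in B_i$. By \eqref{sep}, the corresponding $\zeta$ satisfies $|\zeta|\le Cd_i<c_2$, so $\pi_i(\Phi(z))=\zeta$. Using \eqref{orth}, we obtain $G_i(\Phi(z))=0$ and $\nabla G_i(\Phi(z))=R(z)$. Since $R\cdot\Phi=0$, the functions
$$P_i(\xi)=|\xi|^{p+1}(\beta_iG_i)(\xi/|\xi|)$$
satisfy, on all of $Z'$,
\begin{equation}\label{Pi}
P_i(U)=0,\qquad\nabla P_i(U)=\beta_i(\Phi)\rho^pR.
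\end{equation}

\paragraph{Step 3: the potential.} For case (b), take $F=\sum_iP_i$. By \eqref{Gk}, the bounded overlap and $n_i\to\infty$, the series converges in $C^k(\mathbb S^{m-1})$. Its norm is at most $Cn(s_1)^{-1/2}$, which is as small as we wish. Since $p+1>2$, we have $F\in C^2(\R^m)$.

For case (a), take $\psi\in C_c^\infty((\frac13,3))$ equal to $1$ on $[\frac12,2]$, and
$$F(\xi)=\sum_i\psi\Big(\frac{|\xi|}{\rho(z_i)}\Big)P_i(\xi).$$
As $\rho(z_i)\to\infty$, the sum is locally finite. Thus $F$ is smooth and vanishes near $0$. On the support of the $i$-th term, $|\xi|^{p-1}$ is comparable to $n_i^{2(1+\gamma)/\gamma}$. So \eqref{Gk} gives the bounds in (a), with
$$p'=p-\frac{(p-1)\gamma}{4(1+\gamma)}\in(1,p).$$
By \eqref{sep}, the factor $\psi$ equals $1$ at $\xi=U(z)$ whenever $\Phi(z)\in B_i$.

In both cases $(H_f)$ holds, and \eqref{Pi} gives $\nabla F(U)=\rho^pR$ on $Z'$.

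\paragraph{Step 4: conclusion.} Put $T=e^{-s_1}$ and $t=T-\tau$. By \eqref{res}, $U$ is a smooth solution of \eqref{eq} on
$$\{0\le t<T,\ \delta_0|x|\le T-t\}.$$
Extend its Cauchy data at $t=0$ to functions in $C_c^\infty(\R^N;\R^m)$. The above set contains the backward light cone of each of its points. By uniqueness and finite speed of propagation, the solution with these data is defined on the cone $\{0\le t<T-\delta_0|x|\}$ and equals $U$ there. Moreover,
$$\int_{|x|<T-t}|U|^{p+1}dx=c\,(T-t)^{-b}\to\infty,$$
so $U(t)$ is unbounded in $H^1$ near $0$ as $t\to T$. Thus $T(0)=T$, and $0$ is non-characteristic with slope $\delta_0$.

Finally, $w=(n^2W)^{\frac1{p-1}}\Phi$ and $n^q=e^{\nu s}$. Together with item (i) of Proposition \ref{map}, this gives \eqref{rate}. \qed

\section{Proof of Theorem \ref{T3}}

The first assertion follows from Theorem \ref{T1}(i) when $p\le p_c$, and from \eqref{rate} when $p>p_c$.

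Let $p>p_c$ and $\varepsilon>0$. For $\delta_0$ close to $1$ we have $\vartheta(\delta_0)<\mu$, and Theorems \ref{T2} and \ref{T1}(ii) give
$$\mu-\frac{\log\Theta+\varepsilon}{|\log(1-\delta_0)|}\le\nu_*(\delta_0)\le\mu-\vartheta(\delta_0).$$
In the notation of Theorem \ref{T1}, $\Lambda\to\log\Theta$ and $\log(2/\kappa)=|\log(1-\delta_0)|+O(1)$ as $\delta_0\to1$. Hence $\vartheta(\delta_0)|\log(1-\delta_0)|\to\log\Theta$. Since $\varepsilon$ is arbitrary, the theorem follows. \qed

\appendix
\section{The local phases}

We prove Lemma \ref{phases}. Let $z_0=(0,y_0)$, so that $n(z_0)=1$. In the cotangent space at $z_0$, let
$$\Sigma=\{\xi\mid\tilde g^{-1}(\xi,\xi)=W(y_0)\}.$$

We first write $g_0(y_0)$ as a positive combination of squares of elements of $\Sigma$. Spacelike covectors form an open set, so we can choose $D_0=\frac{(N+1)(N+2)}2$ elements of $\Sigma$ whose squares are a basis of the symmetric forms. Subtract a small positive multiple of the sum of these squares from $g_0(y_0)$. The remainder $g_0'$ is positive definite and has positive trace. By simultaneous diagonalization, $g_0'=\zeta_0^2+\dots+\zeta_N^2$, where the covectors $\zeta_l$ are orthogonal for $\tilde g^{-1}$. Then $g_0'$ is the average of the squares of the $2^{N+1}$ covectors $\zeta=\pm\zeta_0\pm\dots\pm\zeta_N$. Each of them satisfies $\tilde g^{-1}(\zeta,\zeta)=\tr_{\tilde g}g_0'>0$, and so is a multiple of an element of $\Sigma$.

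Repeating each covector $N$ times, we obtain $\xi_1,\dots,\xi_D\in\Sigma$, with $D=N(D_0+2^{N+1})$, and $\bar c_i>0$ such that
\begin{equation}\label{dec}
g_0(y_0)=(J+1)\sum_i\bar c_i^{\,2}\,\xi_i^2.
\end{equation}
Choose smooth curves $\xi_i(\lambda)$ in $\Sigma$ with $\xi_i(0)=\xi_i$, such that the velocities attached to the $N$ copies of each covector form a basis of the tangent space to $\Sigma$. Two non-proportional elements of $\Sigma$ have different tangent hyperplanes. Hence the $\dot\xi_i(0)$ span $\R^{N+1}$. So do the $\xi_i$, by \eqref{dec}.

Since $\tilde g^{-1}(\xi_i,\xi_i)\ne0$, the hyperplane $\{\xi_i\cdot(z-z_0)=0\}$ is non-characteristic for the equation $\tilde g^{-1}(d\theta,d\theta)=n^2W$ at $(z_0,\xi_i)$. Prescribe the values $\xi_i(\lambda)\cdot(z-z_0)$ on it. The method of characteristics gives a solution $\theta_i(z,\lambda)$, smooth near $(z_0,0)$, with $d\theta_i(z_0,\lambda)=\xi_i(\lambda)$. Put
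$$\theta_{i0}(z;\lambda)=\theta_i(z,0),\qquad\theta_{ij}(z;\lambda)=\theta_i(z,\lambda^j)\quad(1\le j\le J).$$
Near $(z_0,0)$, a fixed set of $D_0$ of the forms $\sum_jd\theta_{ij}\,d\theta_{ij}$ remains a basis. Keep $c_i=\bar c_i$ for the other indices, and solve the second identity of \eqref{eik} for the remaining $c_i^2$. By \eqref{dec}, the solutions are smooth and positive near $(z_0,0)$.

Finally, the function $\phi_i(z,\lambda)=\lambda^{-1}(\theta_i(z,\lambda)-\theta_i(z,0))$ is smooth, and $d\phi_i(z_0,0)=\dot\xi_i(0)$. The maps $z\mapsto(\theta_i(z,0))_i$ and $z\mapsto(\phi_i(z,\lambda))_i$ thus have injective differentials at $z_0$. They are bi-Lipschitz on a small ball, uniformly for small $\lambda$. Since $\theta_{ij}-\theta_{i0}=\lambda^j\phi_i(\cdot,\lambda^j)$, this proves \eqref{beat}. \qed

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, \emph{Blowup for nonlinear hyperbolic equations}, Birkh\"auser, Boston, 1995.

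\bibitem{H} M.A. Hamza, The blow-up rate for strongly perturbed semilinear wave equations in the conformal regime without a radial assumption, arXiv:1512.06884.

\bibitem{HS1} M.A. Hamza and O. Saidi, The blow-up rate for strongly perturbed semilinear wave equations, arXiv:1311.7479.

\bibitem{HS2} M.A. Hamza and O. Saidi, The blow-up rate for strongly perturbed semilinear wave equations in the conformal case, arXiv:1410.6444.

\bibitem{HZ1} M.A. Hamza and H. Zaag, A Lyapunov functional and blow-up results for a class of perturbed semilinear wave equations, \emph{Nonlinearity} 25 (2012).

\bibitem{HZ2} M.A. Hamza and H. Zaag, Lyapunov functional and blow-up results for a class of perturbations of semilinear wave equations in the critical case, \emph{J. Hyperbolic Differ. Equ.} 9 (2012).

\bibitem{HZ3} M.A. Hamza and H. Zaag, Blow-up results for semilinear wave equations in the super-conformal case, arXiv:1301.0473.

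\bibitem{HZ4} M.A. Hamza and H. Zaag, A better bound on blow-up rate for the superconformal semilinear wave equation, arXiv:2405.18611.

\bibitem{K} F. Kaabi, Blow-up bounds under profile approximation for superconformal wave equations, arXiv:2610.26513.

\bibitem{KSV} R. Killip, B. Stovall and M. Vi\c{s}an, Blowup behaviour for the nonlinear Klein--Gordon equation, \emph{Math. Ann.} 358 (2014).

\bibitem{MZ1} F. Merle and H. Zaag, Determination of the blow-up rate for the semilinear wave equation, \emph{Amer. J. Math.} 125 (2003).

\bibitem{MZ2} F. Merle and H. Zaag, Determination of the blow-up rate for a critical semilinear wave equation, \emph{Math. Ann.} 331 (2005).

\bibitem{MZ3} F. Merle and H. Zaag, On growth rate near the blow-up surface for semilinear wave equations, \emph{Int. Math. Res. Not.} (2005).

\bibitem{N1} J. Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954).

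\bibitem{N2} J. Nash, The imbedding problem for Riemannian manifolds, \emph{Ann. of Math.} 63 (1956).

\bibitem{SWZ} F. Shao, D. Wei and Z. Zhang, On blow-up for the supercritical defocusing nonlinear scalar wave equation, arXiv:2610.19757.

\bibitem{T} T. Tao, Finite time blowup for a supercritical defocusing nonlinear wave system, \emph{Anal. PDE} 9 (2016); arXiv:1602.08059.

\bibitem{W} G.B. Whitham, \emph{Linear and nonlinear waves}, Wiley, New York, 1974.

\bibitem{Z} H. Zaag, Soliton resolution at blow-up for the subconformal nonlinear wave equation, arXiv:2609.17245.

\end{thebibliography}

\end{document}
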